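\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\F{\mathbb F}
\def\E{\mathbb E}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Irreducibility with multiplicative coefficients]
{A short proof of irreducibility for polynomials with random multiplicative
coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varj\'u and Xu showed, under the Riemann hypothesis for Dedekind zeta
functions, that a polynomial of degree $d$ with random multiplicative
coefficients is reducible with probability $O(d^{-1/2+\e})$.
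We give a short proof of their theorem, which uses the Cauchy--Davenport
inequality and needs no arithmetic progressions of primes.
It gives the slightly better bound $O(d^{-1/2}(\log d)^{7/2})$.
\end{abstract}

\maketitle

\section{Introduction}

A random polynomial of large degree with small integer coefficients and non-zero
constant term is expected to be irreducible.
Much is known when the coefficients are independent and identically distributed.
Breuillard and Varj\'u \cite{BV19} confirmed the expectation in that case under
the Riemann hypothesis for Dedekind zeta functions.
There are unconditional results for sufficiently spread out coefficients
\cite{BSK}, \cite{BSKK}, and for $\pm1$ coefficients in special degrees
\cite{BSHKP}.
Recently, Kogler \cite{Kog} settled the case of $0,1$ coefficients
unconditionally, proving a conjecture of Odlyzko and Poonen.

This paper is about two models with dependent coefficients.
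Attach an independent uniform random sign $X_p$ to each prime $p$.
In the first model, $X_n=\prod_p X_p^{v_p}$ for every positive integer
$n=\prod_p p^{v_p}$.
In the second, $X_n$ is given by this formula when $n$ is square-free, and is
$0$ otherwise.
In either model, put
\[
P_d(x)=\sum_{n=1}^d X_nx^n.
\]

\begin{theorem}\label{th:main}
Assume the Riemann hypothesis for the Dedekind zeta function of every number
field.
There is an absolute constant $C$ such that, in both models and for all $d\ge2$,
\[
\P[\text{$P_d(x)/x$ is irreducible over $\Z$}]\ge 1-Cd^{-1/2}(\log d)^{7/2}.
\]
\end{theorem}

With $C(\e)d^{\e}$ in place of $C(\log d)^{7/2}$, this is the main theorem of
Varj\'u and Xu \cite[Theorem 1.1]{VX}, and our aim is to simplify its proof.
The only other work on these irreducibility problems that we know of is due to
Klurman and Matei \cite{KM}.
They show unconditionally that, in the first model, the probability tends to $1$
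as $d$ runs through the powers of $2$.

The proof in \cite{VX} depends on the Green--Tao theorem \cite{GT}, in the
strengthened form of Tao and Ziegler \cite{TZ} and Shao \cite{Sha}, which finds
long progressions with small common difference among the primes in $(d/2,d]$.
The proof below uses only how many such primes there are.
For this reason it gives the following more general statement at no extra cost.

\begin{theorem}\label{th:general}
Assume the Riemann hypothesis for the Dedekind zeta function of every number
field.
Let $d\ge3$, let $I\subset\{2,\ldots,d-1\}$ be non-empty, and let
\[
R(x)=\omega_0+\omega_1x+\ldots+\omega_{d-1}x^{d-1}.
\]
Suppose that the $\omega_i$ with $i\in I$ are independent uniform random signs,
that the other $\omega_i$ are fixed elements of $\{-1,0,1\}$, and that
$\omega_0\omega_1\neq0$.
Then, with an absolute constant $C$,
\[
\P[\text{$R$ is reducible over $\Z$}]\le C\,\frac{d(\log d)^2}{|I|^{3/2}}.
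\]
\end{theorem}

Thus $d^{2/3+\e}$ random signs make the polynomial irreducible with high
probability, wherever they are placed.

\subsection{Outline of the proof}

Like \cite{VX}, we work in the framework of \cite{BV19}.
By the prime ideal theorem, the number of distinct irreducible factors of
$R=P_d(x)/x$ is close to the number of its roots in $\F_q$, averaged over the
primes $q\le d^8$.
This is the only use of the Riemann hypothesis.
The main task is then to show that $\sum_{a\in\F_q}\P[R(a)=0]$ is not much
larger than $1$.
We also take from \cite{VX} the step of conditioning on $X_p$ for $p\le d/2$,
which leaves independent signs at the primes in $(d/2,d]$.

From here the proofs differ.
We cut the list of remaining signs into $m\asymp d/(\log d)^2$ successive
blocks, each with about $8\log_2d$ signs.
Let $G$ be the part of $R$ that comes from one block, and let $\wt G$ be an
independent copy.
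The polynomial $G-\wt G$ is almost never zero, and its number of non-zero roots
is at most the diameter of the block.
Therefore the collision probabilities $\P[G(a)=\wt G(a)]$, \emph{summed over all
$a\neq0$}, come to only $O((\log d)^2)$ for an average block.
On the other hand, a general inequality bounds the deviation from uniformity of
a sum of $m$ independent elements of $\F_q$ by roughly $m^{-1/2}$ times their
average collision probability.
Multiplying the two bounds gives the error term in Theorem \ref{th:main}.

We never have to decide for which residues $a$ the value $R(a)$ is
equidistributed.
So, besides progressions of primes, we dispense with the linear recurrences, the
Mahler measure estimates and the separate treatment of exceptional residues in
\cite{VX}.
Finally, proper powers are excluded in \cite{VX} by studying the joint
distribution of $R(a)$ and $R'(a)$.
This is not needed, since an integer polynomial whose linear coefficient is
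$\pm1$ cannot be a proper power.

The tools that we combine are not new.
The general inequality is a finite field relative of Kesten's concentration
inequality \cite{Kes}.
We prove it by Hal\'asz's method \cite{Hal} of adding level sets of the Fourier
transform; see \cite[Chapter 7]{TV} and \cite[Appendix A]{FJLS} for this method
over $\F_q$.
Summing collision probabilities over $a$ by counting roots of a difference of
two random polynomials is an idea used in \cite{BV22}.
What we add is the observation that, when the count is made on short blocks,
the trivial bound for the number of roots is enough.

\subsection{Organization of the paper}

Section \ref{sc:PIT} relates irreducible factors to roots modulo primes.
Section \ref{sc:equi} proves the inequality for sums in $\F_q$, and Section
\ref{sc:roots} applies it to the blocks.
Both theorems are deduced in Section \ref{sc:proof}.

\subsection{Notation}

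All implied constants are absolute.
The letters $p$ and $q$ denote primes, and $\pi(T)$ counts the primes up to $T$.
We use Chebyshev's estimate $\pi(T)-\pi(T/2)\gg T/\log T$ for $T\ge2$.

\section{Roots of a fixed polynomial modulo a random prime}
\label{sc:PIT}

For $P\in\Z[x]$ with leading coefficient $\pm1$, let $r(P)$ be the number of its
distinct monic irreducible factors, and let $B_P(q)$ be the number of its
distinct roots in $\F_q$.
The following is a crude form of \cite[Proposition 19]{BV19}, and we include
the proof.

\begin{proposition}\label{pr:factors}
Assume the Riemann hypothesis for all Dedekind zeta functions.
Let $d\ge2$ and $T=d^8$.
If $P$ is a non-constant polynomial of degree at most $d$ with coefficients in
$\{-1,0,1\}$, then
\[
r(P)=\frac1{\pi(T)}\sum_{q\le T}B_P(q)+O\Big(\frac{\log d}{d}\Big).
\]
\end{proposition}

We need the conditional prime ideal theorem, which is the case of the trivial
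extension in \cite[Theorem 1.1]{LO} or \cite[Th\'eor\`eme 4]{Ser}.

\begin{theorem}\label{th:PIT}
Let $K$ be a number field of degree $n$ and discriminant $\Delta_K$ whose
Dedekind zeta function satisfies the Riemann hypothesis.
For $T>2$, the number $\pi_K(T)$ of prime ideals of $K$ of norm at most $T$
satisfies
\[
\pi_K(T)=\int_2^T\frac{du}{\log u}
+O\big(T^{1/2}(\log|\Delta_K|+n\log T)\big).
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{pr:factors}]
Let $Q_1,\ldots,Q_r\in\Z[x]$ be the distinct monic irreducible factors of $P$,
and let $K_i$ be the field generated by a root of $Q_i$.
Let $\Delta$ be the discriminant of $Q_1\cdots Q_r$.
The complex roots of this product are distinct and have modulus less than $2$,
so $1\le|\Delta|\le4^{d^2}$.
Moreover, $\Delta_{K_i}$ divides the discriminant of $Q_i$, which divides
$\Delta$.
Theorem \ref{th:PIT} for $K_i$ and for $\Q$ now gives
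\[
\pi_{K_i}(T)=\pi(T)+O(d^2T^{1/2}).
\]

Let $A(q)$ be the total number of prime ideals of norm $q$ in $K_1,\ldots,K_r$.
If $q\nmid\Delta$, then no two of the $Q_i$ share a root in $\F_q$, and by
Dedekind's factorization theorem the roots of $Q_i$ in $\F_q$ are in bijection
with the prime ideals of $K_i$ of norm $q$.
Hence $B_P(q)=A(q)$.
At most $2d^2$ primes divide $\Delta$, and for these $B_P(q)$ and $A(q)$ both
lie in $[0,d]$.
A prime ideal whose norm is composite and at most $T$ lies above a prime
$q\le T^{1/2}$, so the fields $K_i$ have at most $dT^{1/2}$ such ideals in
total.
As $r\le d$, we obtain
\[
\sum_{q\le T}B_P(q)=\sum_{i=1}^r\pi_{K_i}(T)+O(d^3+dT^{1/2})=r\pi(T)+O(d^7).
\]
It remains to divide by $\pi(T)\gg d^8/\log d$.
\end{proof}

\section{Equidistribution from collision probabilities}
\label{sc:equi}

Write $e_q(y)=\exp(2\pi iy/q)$.
For a random element $Y$ of $\F_q$ with an independent copy $\wt Y$, put
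\[
\wh Y(\xi)=\E[e_q(\xi Y)],\qquad \rho(Y)=\P[Y=\wt Y].
\]
Parseval's identity reads $\sum_{\xi\in\F_q}|\wh Y(\xi)|^2=q\rho(Y)$.
In this section we prove the following inequality.

\begin{proposition}\label{pr:equi}
Let $Y_1,\ldots,Y_m$ be independent random elements of $\F_q$ with
$\rho(Y_j)\le1/2$ for each $j$.
Then, for all $z\in\F_q$ and $t\in\Z_{\ge1}$,
\[
\Big|\P[Y_1+\ldots+Y_m=z]-\frac1q\Big|
\le\frac{2}{tm}\sum_{j=1}^m\rho(Y_j)+\exp\Big(-\frac{m}{8t^2}\Big).
\]
\end{proposition}

The Cauchy--Davenport inequality \cite[Theorem 5.4]{TV} states that
$|U+V|\ge\min(q,|U|+|V|-1)$ for non-empty sets $U,V\subset\F_q$.
By induction, the sumset of $t$ copies of $U$ satisfies
\begin{equation}\label{eq:CD}
|U+\ldots+U|\ge\min\big(q,\,t(|U|-1)+1\big).
\end{equation}
Following Hal\'asz, we use this to show that $|\wh Y|$ is rarely very close
to $1$.

\begin{lemma}\label{lm:moment}
Let $Y$ be a random element of $\F_q$ with $\rho(Y)\le1/2$.
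Then, for all $m,t\in\Z_{\ge1}$,
\[
\frac1q\sum_{\xi\neq0}|\wh Y(\xi)|^m
\le\frac{2\rho(Y)}{t}+\exp\Big(-\frac{m}{8t^2}\Big).
\]
\end{lemma}

\begin{proof}
With $W=Y-\wt Y$ we have $|\wh Y(\xi)|^2=\E[e_q(\xi W)]$, and so
\[
\phi(\xi):=\big(1-|\wh Y(\xi)|^2\big)^{1/2}
=\Big(\frac12\,\E\big[|e_q(\xi W)-1|^2\big]\Big)^{1/2}.
\]
Since $|uv-1|\le|u-1|+|v-1|$ when $|u|=|v|=1$, the triangle inequality in $L^2$
gives $\phi(\xi+\eta)\le\phi(\xi)+\phi(\eta)$.
Therefore, if we set
\[
U=\{\xi:\phi(\xi)\le1/(2t)\},\qquad V=\{\xi:\phi(\xi)\le1/2\},
\]
then $0\in U$ and the sumset of $t$ copies of $U$ is contained in $V$.

On $V$ we have $|\wh Y|^2\ge3/4$, so Parseval's identity gives
$|V|\le\frac43q\rho(Y)<q$.
By \eqref{eq:CD}, the number of non-zero elements of $U$ is
\[
|U|-1\le|V|/t\le2q\rho(Y)/t.
\]
For these elements we use $|\wh Y(\xi)|\le1$.
For $\xi\notin U$ we use
\[
|\wh Y(\xi)|^m=(1-\phi(\xi)^2)^{m/2}\le\exp(-m/(8t^2)).
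\]
Adding the two contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:equi}]
By Fourier inversion and the inequality between the arithmetic and geometric
means,
\[
\Big|\P[Y_1+\ldots+Y_m=z]-\frac1q\Big|
\le\frac1q\sum_{\xi\neq0}\prod_{j=1}^m|\wh Y_j(\xi)|
\le\frac1m\sum_{j=1}^m\frac1q\sum_{\xi\neq0}|\wh Y_j(\xi)|^m.
\]
Now apply Lemma \ref{lm:moment} to each $Y_j$.
\end{proof}

\section{Roots of a random polynomial modulo a fixed prime}
\label{sc:roots}

We come to the main estimate, which is unconditional.

\begin{proposition}\label{pr:roots}
Let $d$, $I$ and $R$ be as in Theorem \ref{th:general}.
Let $k,m,t\in\Z_{\ge1}$ with $km\le|I|$.
Then, for every prime $q\le2^k$,
\[
\E[B_R(q)]\le1+\frac{2d}{tm}+q\exp\Big(-\frac{m}{8t^2}\Big).
\]
\end{proposition}

\begin{proof}
As $R(0)=\pm1$, all roots of $R$ in $\F_q$ are non-zero.
In particular $B_R(2)\le1$, so we may suppose that $q$ is odd.

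Let $I_1$ consist of the $k$ smallest elements of $I$, let $I_2$ consist of the
next $k$, and so on up to $I_m$.
Put
\[
G_j(x)=\sum_{i\in I_j}\omega_ix^i\in\F_q[x],\qquad D_j=\max I_j-\min I_j,
\]
and let $\wt G_j$ be an independent copy of $G_j$.
The polynomial $G_j-\wt G_j$ is zero with probability $2^{-k}\le1/q$.
Otherwise it is a power of $x$ times a non-zero polynomial of degree at most
$D_j$, and has at most $D_j$ non-zero roots.
Hence
\[
\sum_{a\in\F_q^\times}\rho(G_j(a))
=\E\big[|\{a\in\F_q^\times:G_j(a)=\wt G_j(a)\}|\big]\le1+D_j.
\]
The interval $[\min I_j,\max I_j]$ contains $1+D_j$ integers, and these
intervals are disjoint and lie in $[0,d-1]$.
It follows that
\begin{equation}\label{eq:collisions}
\sum_{a\in\F_q^\times}\sum_{j=1}^m\rho(G_j(a))\le d.
\end{equation}

Fix $a\in\F_q^\times$.
Flipping one sign $\omega_i$ with $i\in I_j$ changes $G_j(a)$ by $\pm2a^i\neq0$.
So $G_j(a)$ takes no value with probability above $1/2$, and
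$\rho(G_j(a))\le1/2$.
Write $R(a)=G_1(a)+\ldots+G_m(a)+Z$, where the $m+1$ summands are independent.
Conditioning on $Z$ and using Proposition \ref{pr:equi}, we get
\[
\P[R(a)=0]\le\frac1q+\frac{2}{tm}\sum_{j=1}^m\rho(G_j(a))
+\exp\Big(-\frac{m}{8t^2}\Big).
\]
Summing over $a\in\F_q^\times$ and applying \eqref{eq:collisions} completes the
proof.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:general}}
\label{sc:proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
The polynomial $R$ is non-constant with leading coefficient $\pm1$, so
$r(R)\ge1$.
Suppose that $r(R)=1$, that is, $R=\pm Q^s$ with $Q\in\Z[x]$ irreducible and
$s\ge1$.
Then
\[
\omega_1=R'(0)=\pm sQ(0)^{s-1}Q'(0),
\]
and $\omega_1=\pm1$ forces $s=1$.
Thus $R$ is reducible only if $r(R)\ge2$, and
\begin{equation}\label{eq:Markov}
\P[\text{$R$ is reducible}]\le\E[r(R)]-1.
\end{equation}

Put $N=|I|$.
We may suppose that $d$ is large and $N\ge d^{2/3}$, because otherwise the
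theorem is trivial for a suitable $C$.
Take
\[
k=\lceil8\log_2d\rceil,\qquad m=\lfloor N/k\rfloor,\qquad
t=\Big\lfloor\Big(\frac{m}{72\log d}\Big)^{1/2}\Big\rfloor.
\]
These are positive integers with $m\gg N/\log d$ and $t\gg N^{1/2}/\log d$, and
we have $\exp(-m/(8t^2))\le d^{-9}$.
For every prime $q\le d^8$, Proposition \ref{pr:roots} gives
\[
\E[B_R(q)]\le1+\frac{2d}{tm}+\frac1d.
\]
We apply Proposition \ref{pr:factors} to each realization of $R$ and take
expectations.
Since $N\le d$, this yields
\[
\E[r(R)]-1\le\frac{2d}{tm}+O\Big(\frac{\log d}{d}\Big)
\ll\frac{d(\log d)^2}{N^{3/2}},
\]
and the theorem follows from \eqref{eq:Markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may suppose that $d\ge4$.
Condition on the values of $X_p$ for all $p\le d/2$.
A prime $p\in(d/2,d]$ divides no integer in $[1,d]$ other than itself.
Hence, in both models, the coefficients $X_p$ with $d/2<p\le d$ are still
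independent uniform signs, while every other $X_n$ with $n\le d$ is now a fixed
element of $\{-1,0,1\}$.
Also $X_1=1$ and $X_2=\pm1$.
So Theorem \ref{th:general} applies to $R=P_d(x)/x$ with
\[
I=\{p-1:d/2<p\le d\},\qquad|I|\gg d/\log d.
\]
The conditional probability that $R$ is reducible is therefore
$O(d^{-1/2}(\log d)^{7/2})$, uniformly in the values on which we conditioned.
Averaging over these values proves the theorem.
\end{proof}

\end{document}
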